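\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\newcommand{\entfin}{\models_{\mathrm{fin}}}
\newcommand{\entunr}{\models_{\mathrm{unr}}}
\newcommand{\Sf}{\Sigma^{\mathrm{f}*}}
\newcommand{\ind}{\mathbf{1}}

\title{Finite Query Answering with Number Restrictions:\\
A Short Proof by Weighted Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open-world query answering asks whether a query is true in all extensions of a
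database that satisfy given constraints. Amarilli and Benedikt proved that, for
functional dependencies and unary inclusion dependencies on signatures of any
arity, allowing only finite extensions has the same effect on conjunctive
queries as closing the constraints under finite implication. We give a short,
self-contained proof of this theorem. We fold the chase into a finite weighted
instance, which need not satisfy the functional dependencies, and remove its
short cycles. We then replace its facts by product instances with prescribed
column sizes. This last step enforces all the dependencies at once and cannot
make any new query true.
\end{abstract}

\section{Introduction}

A database often describes only part of the world, while integrity constraints
tell us something about the rest. Given an instance $I_0$, constraints $\Sigma$,
and a conjunctive query (CQ), \emph{open-world query answering} asks whether the
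query is true in every model of~$\Sigma$ that contains~$I_0$. The
\emph{unrestricted} problem (UQA) ranges over all such models, and the
\emph{finite} problem (FQA) over the finite ones. UQA can usually be studied on
a single infinite model, the chase. FQA requires finite counterexamples, which
are harder to build.

For inclusion dependencies the two problems have the same answers
\cite{JK84,Ros11}. This property, called \emph{finite controllability}, extends
to the guarded fragment \cite{BGO14}. Adding functional dependencies (FDs) makes
both problems undecidable \cite{CLR03}, so one turns to \emph{unary} inclusion
dependencies (UIDs). Finite controllability fails even then. Suppose that in a
directed graph every node with an incoming edge has an outgoing edge, and no
node has two incoming edges. If the graph is finite, counting shows that every
node with an outgoing edge has an incoming one. A one-way infinite path shows
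that finiteness is needed.

Cosmadakis, Kanellakis, and Vardi \cite{CKV90} determined which FDs and UIDs are
gained in the finite. Adding them to~$\Sigma$ gives its \emph{finite closure}.
For certain description logics, hence in arity two, Rosati \cite{Ros08} and
Ib\'a\~nez-Garc\'ia, Lutz, and Schneider \cite{ILS14} showed that such a closure
also reduces FQA to UQA. Amarilli and Benedikt \cite{AB15,AB20} obtained the
result for arbitrary arity:

\begin{theorem}[Amarilli and Benedikt]
\label{thm:main}
Let $\Sigma$ be a set of FDs and UIDs, $I_0$ a finite instance, and $\psi$ a CQ.
Then $\psi$ holds in all finite models of\/ $\Sigma$ containing $I_0$ if and
only if it holds in all models, finite or infinite, of the finite closure
of\/~$\Sigma$ containing~$I_0$.
\end{theorem}

From this and known bounds for UQA, they deduced that FQA for these constraints
is NP-complete, and in $\mathrm{AC}^0$ in data complexity.

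Their proof of Theorem~\ref{thm:main} is the only one that we know of, and it is
long. It repairs UID violations one at a time while preserving both the FDs and
the falsity of small queries, and it reaches the theorem through five weaker
versions. It needs an ordered decomposition of the UIDs, several kinds of chase
steps, a stock of reusable tuples for the non-unary FDs, a bound on the
consumption of this stock, and a way to remove cycles without breaking FDs.

\emph{This paper proves Theorem~\ref{thm:main} in full by a direct construction
that needs none of these devices.} The idea is to deal with the queries first
and with the FDs last. We control the queries on a finite instance, the
\emph{template}, which is allowed to violate the FDs. Any instance that maps
homomorphically to the template satisfies no more queries than the template
does. So it only remains to find a finite model above the template, and this is
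a question about the sizes of columns.

Several ingredients come from earlier work:
\begin{itemize}
\item identifying elements that look alike up to a bounded depth
  \cite{ILS14,GIM18,AB20}; our Lemma~\ref{lem:generic} is a form of the UID
  Chase Similarity Theorem of \cite{AB20};
\item describing a finite model by integer multiplicities of types
  \cite{Cal96,PH09}, and padding columns to a common size, as in the Balancing
  Lemma of \cite{AB20};
\item removing short cycles by a product with a group of large girth
  \cite{Ott02}, as is also done in \cite{AB20};
\item ordering columns by their forced cardinalities and then renaming their
  values to satisfy the UIDs \cite{CKV90};
\item satisfying FDs by direct products \cite{Fag82}; the instances of
  Lemma~\ref{lem:blocks} have the same shape as the dense interpretations of
  \cite{AB20}.
\end{itemize}
What we add is the notion of a weighted template, and the fact that every such
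template lies below a finite model. The latter rests on a choice of products
whose column sizes are \emph{exactly} those prescribed by the weights. We prove
everything that we use.

\paragraph{Paper structure.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:overall}
defines templates and reduces the theorem to three steps.
Section~\ref{sec:fold} folds the chase into a template,
Section~\ref{sec:cover} makes this template sound for small queries, and
Section~\ref{sec:inflate} inflates it to a model.

\section{Background}
\label{sec:background}

\subsection{Instances and Dependencies}

\paragraph{Instances.}
We fix a finite signature of relations of positive arity. A relation $R$ of
arity~$\ell$ has \emph{positions} $R^1,\dots,R^\ell$, and $p,q,r,u,v$ denote
positions. We write $F[p]$ for the element at position~$p$ of a fact~$F$; this
notation presupposes that $p$ is a position of the relation of~$F$. An
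\emph{instance} $I$ is a set of facts, $\dom(I)$ is the set of their elements,
and $\pi_p(I)=\{F[p]\mid F\in I\}$ is the \emph{column} of~$I$ at~$p$. The
\emph{incidence graph} of~$I$ is the bipartite multigraph on facts and elements
with an edge labeled~$p$ between $F$ and $F[p]$, for each $F\in I$ and each
position $p$ of~$F$. We write $[s]=\{0,\dots,s-1\}$, and $\ind(\cdot)$ is $1$
or~$0$ according to whether its argument is true.

\paragraph{Dependencies.}
The \emph{UID} $p\subseteq q$ holds in~$I$ if $\pi_p(I)\subseteq\pi_q(I)$. An
\emph{FD} $P\to r$ is given by a nonempty set $P$ of positions of a relation and
a position $r$ of that relation. It holds in $I$ if any two facts that agree
on~$P$ agree on~$r$. We write $p\to r$ for $\{p\}\to r$. FDs are inherited by
subinstances. They are also preserved when we \emph{rename a column}, that is,
apply an injection to the entries at one position.

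\subsection{Finite Closure}

The \emph{finite closure} $\Sf$ of a set $\Sigma$ of FDs and UIDs consists of
all FDs and UIDs, trivial ones included, that hold in every finite model
of~$\Sigma$. It is axiomatized in \cite{CKV90}, but we only need the definition.
We call $\Sigma$ \emph{finitely closed} if $\Sigma=\Sf$. As $\Sigma$ and $\Sf$
have the same finite models, $\Sf$ is always finitely closed.

When a finitely closed $\Sigma$ is fixed, we write $p\subseteq q$ and $p\to q$
to say that these dependencies belong to~$\Sigma$. Both relations are reflexive
and transitive, so we obtain two equivalence relations:
\[
  p\sim q \ \text{ if } p\subseteq q \text{ and } q\subseteq p,
  \qquad\qquad
  p\leftrightarrow q \ \text{ if } p\to q \text{ and } q\to p .
\]

\subsection{Queries and the Chase}

\paragraph{Queries.}
A \emph{CQ} $\psi$ is an existentially quantified conjunction of atoms, and its
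\emph{size} is the number of atoms. We write $(I_0,\Sigma)\entunr\psi$ if $\psi$
holds in all models of~$\Sigma$ that contain~$I_0$, and
$(I_0,\Sigma)\entfin\psi$ if it holds in the finite ones. Queries may use the
elements of~$I_0$ as constants, so the case of free variables follows by
substituting each candidate answer. Other constants can be ignored, because the
elements that we add to~$I_0$ can be chosen to avoid them.

\paragraph{Chase.}
Let $\Sigma$ be finitely closed and let $I_0$ be a finite instance that
satisfies its FDs. Call a relation \emph{forced} if it has a fact in every model
of~$\Sigma$ containing~$I_0$. We use the standard chase with a slightly larger
starting point: we begin with $I_0$ and one \emph{seed} for each forced
relation, which is a fact made of distinct fresh elements. A \emph{step} chooses
a UID $p\subseteq q$ and an element $a$ that occurs at~$p$ but not yet at~$q$.
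It \emph{exports} $a$ to~$q$, by adding a fact with $a$ at~$q$ and distinct
fresh elements elsewhere. We perform steps so that every violation is eventually
repaired, and call the limit~$C$.

The elements of $C$ outside $\dom(I_0)$ are the \emph{nulls}. A null $a$ is
\emph{born} in the first fact that contains it, at a position that we write
$\beta(a)$. The following properties hold.
\begin{description}
\item[(C1)] If $F\in C\setminus I_0$, then no other fact of $C$ has $F[p]$ at
  position~$p$, as no step puts an element at a position where it already
  occurs. So $C$ satisfies the FDs, and is a model of~$\Sigma$.
\item[(C2)] A null $a$ occurs at $q$ if and only if $\beta(a)\subseteq q$, by
  transitivity of~$\subseteq$. By (C1), it then occurs there exactly once.
\item[(C3)] The incidence graph of $C\setminus I_0$ is a rooted forest. The
  parent of a null is the fact where it is born, and the parent of a fact added
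  by a step is the exported element. The roots are the seeds and the elements
  of~$I_0$.
\item[(C4)] $C$ has a homomorphism fixing $\dom(I_0)$ to every model of~$\Sigma$
  containing~$I_0$: send each seed to any fact of its relation, and follow the
  steps. So only forced relations occur in~$C$, and $C\models\psi$ implies
  $(I_0,\Sigma)\entunr\psi$.
\end{description}

\section{Main Result and Proof Strategy}
\label{sec:overall}

\subsection{Finite Sound Models}

Following \cite{AB20}, we call an instance $J\supseteq I_0$ \emph{$k$-sound} if
every CQ $\psi$ of size at most~$k$ that holds in~$J$ satisfies
$(I_0,\Sigma)\entunr\psi$. We prove the Universal Models Theorem of that paper:

\begin{theorem}[Universal models]
\label{thm:universal}
Let $\Sigma$ be a finitely closed set of FDs and UIDs, let $I_0$ be a finite
instance satisfying its FDs, and let $k\in\mathbb N$. Then $\Sigma$ has a finite
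$k$-sound model containing~$I_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(I_0,\Sf)\entunr\psi$ then $(I_0,\Sigma)\entfin\psi$, because finite models
of~$\Sigma$ satisfy~$\Sf$. Otherwise, some model of $\Sf$ contains $I_0$, so
$I_0$ satisfies the FDs of~$\Sf$. Apply Theorem~\ref{thm:universal} to $\Sf$,
with $k$ the size of~$\psi$. The result is a finite model of~$\Sigma$ that
contains $I_0$ and in which $\psi$ is false.
\end{proof}

From now on, $\Sigma$, $I_0$, and $k$ are as in Theorem~\ref{thm:universal}.

\subsection{Templates}

A template is a plan for a model. Each fact outside its base stands for a block
of many facts, and the weights give the relative sizes of the columns of this
block.

\begin{definition}
A \emph{template} with \emph{base} $I$ is a finite instance $Q\supseteq I$,
together with a positive integer \emph{weight} $w(f,p)$ for each
$f\in Q\setminus I$ and each position $p$ of~$f$. The \emph{load} of
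$z\in\dom(Q)$ at a position~$p$ is
\[
  L(z,p)\;=\;\ind\bigl(z\in\pi_p(I)\bigr)
  \;+\sum_{f\in Q\setminus I,\ f[p]=z} w(f,p).
\]
We require that:
\begin{description}
\item[(W1)] $I$ satisfies the FDs of $\Sigma$, and $Q$ satisfies the UIDs
  of~$\Sigma$;
\item[(W2)] $w(f,p)=w(f,q)$ whenever $p\leftrightarrow q$;
\item[(W3)] $L(z,p)=L(z,q)$ whenever $p\sim q$.
\end{description}
\end{definition}

Note that $L(z,p)>0$ if and only if $z\in\pi_p(Q)$. Outside the base, the FDs
enter the definition only through (W2), and the non-unary ones play no role.

\subsection{Proof Structure}

We build a template with base $I_0$ in Proposition~\ref{prp:fold}.
Proposition~\ref{prp:cover} turns it into a $k$-sound template $Q'$ with a base
$I'\supseteq I_0$. Proposition~\ref{prp:inflate} then gives a finite model
$M\supseteq I'$ of~$\Sigma$ and a homomorphism from $M$ to~$Q'$ that fixes
$\dom(I')$. Every CQ true in $M$ is true in~$Q'$, so $M$ is $k$-sound, which
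proves Theorem~\ref{thm:universal}. Table~\ref{tab:roadmap} shows what is
guaranteed after each step.

\begin{table}[ht]
\centering
\caption{Properties guaranteed along the construction.}
\label{tab:roadmap}
\smallskip
\begin{tabular}{llcccc}
\toprule
 & \bf Instance & \bf Finite & \bf UIDs & \bf FDs & \bf $k$-sound\\
\midrule
Section~\ref{sec:background} & chase $C$ & -- & yes & yes & yes\\
Section~\ref{sec:fold} & template $Q$ & yes & yes & on the base & --\\
Section~\ref{sec:cover} & template $Q'$ & yes & yes & on the base & yes\\
Section~\ref{sec:inflate} & model $M$ & yes & yes & yes & yes\\
\bottomrule
\end{tabular}
\end{table}

\section{Folding the Chase}
\label{sec:fold}

We give each element $a$ of the chase a type $\tau(a)$, which describes its
surroundings up to depth~$k$, and we prove:

\begin{proposition}[Folding]
\label{prp:fold}
The instance $Q=\tau(C)$ can be given weights that make it a template with
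base~$I_0$.
\end{proposition}

\subsection{Types}

Consider balls in the incidence graph of~$C$. For $a,b\in\dom(C)$, write
$a\equiv_j b$ if there is an isomorphism between the balls of radius $2j$ around
$a$ and~$b$ that sends $a$ to~$b$, preserves edge labels, sends nulls to nulls,
and fixes the elements of~$I_0$. These equivalence relations satisfy:
\begin{description}
\item[(T1)] $\equiv_j$ has finitely many classes, since degrees are bounded
  by~(C1).
\item[(T2)] $\equiv_{j+1}$ refines $\equiv_j$, and each element of $I_0$ is
  alone in its $\equiv_0$-class.
\item[(T3)] If $F\in C$ and $F[p]\equiv_{j+1}b$, then some $F'\in C$ has
  $F'[p]=b$ and $F'[r]\equiv_j F[r]$ for all positions $r$ of~$F$. Indeed, let
  $F'$ be the image of~$F$ under the isomorphism, and restrict the isomorphism
  to the ball of radius $2j$ around~$F[r]$.
\end{description}
The \emph{type} $\tau(a)$ is the $\equiv_k$-class of~$a$. By (T2), we can
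identify each $a\in\dom(I_0)$ with its type. We apply $\tau$ to facts
entrywise. Then $Q=\tau(C)$ is finite and contains~$I_0$, and $\tau(F)\in I_0$
holds only for $F\in I_0$. Since $\pi_p(Q)=\tau(\pi_p(C))$, the instance $Q$
satisfies the UIDs, so (W1) holds.

We next show that a long run of reversible steps leaves no trace of what came
before it.

\begin{definition}
A step is \emph{reversible} if it exports a null $b$ to a position
$q\sim\beta(b)$. A null $a_0$ is \emph{generic} if it is born in a seed, or if
there are nulls $a_1,\dots,a_k$ such that, for each $i<k$, the null $a_i$ is
born in a reversible step that exports~$a_{i+1}$.
\end{definition}

\begin{lemma}[Generic types]
\label{lem:generic}
If $a$ and $b$ are generic nulls and $\beta(a)\sim\beta(b)$, then
$\tau(a)=\tau(b)$.
\end{lemma}

\begin{proof}
In the forest of (C3), take a simple path of length at most $2k$ from~$a$ that
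ends with an edge labeled~$p$ from a fact $F$ to an element~$x$. We claim that
$x$ is a null and $\beta(x)\sim p$. This is clear if $x$ is born in~$F$.
Otherwise $x$ is the parent of~$F$, so the last edge goes up, and hence the
whole path goes up. Then $a$ is not born in a seed, and $F$ was added by one of
the $k$ reversible steps that make $a$ generic. The claim follows.

The ball of radius $2k$ around~$a$ therefore avoids $\dom(I_0)$, so it lies in
the forest and is a tree. By the claim and (C2), this tree is grown from~$a$ to
depth $2k$ by the following rules:
\begin{itemize}
\item $a$ has one edge labeled $q$ for each $q$ with $\beta(a)\subseteq q$;
\item a fact entered by an edge labeled $q$ has one further edge for each other
  position of the relation of~$q$;
\item an element entered by an edge labeled $p$ has one further edge for each
  $q\neq p$ with $p\subseteq q$.
\end{itemize}
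These rules depend only on the $\sim$-class of $\beta(a)$, so the ball
around~$b$ is isomorphic.
\end{proof}

For a position $p$ of a forced relation, let $\gamma_p$ be the type of the null
at position $p$ of its seed. By the lemma, every generic null born at~$p$ has
type $\gamma_p$, and $\gamma_p=\gamma_q$ whenever $p\sim q$.

\subsection{Choosing the Weights}

We read the weights off a finite part of the chase, chosen so that (W3) can
fail only at the types~$\gamma_p$.

\begin{lemma}[Truncation]
\label{lem:truncation}
There is a finite $K\subseteq C$ containing $I_0$ such that $\tau(K)=Q$ and,
whenever $p\sim q$, every element of $\pi_p(K)\setminus\pi_q(K)$ has
type~$\gamma_p$.
\end{lemma}

\begin{proof}
As $Q$ is finite, some finite stage $K_0$ of the chase has $\tau(K_0)=Q$. We
extend it in rounds, keeping the property that each of its nulls comes with the
fact where it is born. To obtain $K_{i+1}$ from $K_i$, add, for all $p\sim q$
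and $a\in\pi_p(K_i)\setminus\pi_q(K_i)$, the fact of~$C$ that has $a$ at~$q$.
This fact is neither in $I_0$ nor the fact where $a$ is born. So it is unique by
(C1), it was created by exporting~$a$, and its other elements are nulls that do
not occur in~$K_i$.

In $K_{i+1}$, the positions of an element of $K_i$ form a union of
$\sim$-classes, and each new null occurs only at the position where it is born.
Hence every round after the first consists of reversible steps that export nulls
born in the previous round. The nulls born in round $k+1$ are thus generic. Take
$K=K_{k+1}$. If $p\sim q$, an element of $\pi_p(K)\setminus\pi_q(K)$ is one of
these nulls and is born at~$p$, so its type is~$\gamma_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:fold}]
Let $T=|\dom(K)|$. For $f\in Q\setminus I_0$, we count the preimages of~$f$
in~$K$, and we add padding if $f$ is the image of a seed:
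\[
  w(f,p)\;=\;\bigl|\{F\in K\mid\tau(F)=f\}\bigr|
  \;+\;\ind(f\text{ is the image of a seed})\cdot\bigl(T-|\pi_p(K)|\bigr).
\]
This is positive because $\tau(K)=Q$. If $p\leftrightarrow q$, then
$|\pi_p(K)|=|\pi_q(K)|$, since $K\subseteq C$ satisfies the FDs. This gives
(W2).

For (W3), let $p\sim q$. The relations of $p$ and $q$ are both forced or both
not forced. In the latter case all loads at $p$ and $q$ are zero by (C4), so
assume the former. By (C1), the map $F\mapsto F[p]$ is a bijection from the
facts of $K\setminus I_0$ of the relation of~$p$ to
$\pi_p(K)\setminus\pi_p(I_0)$. Therefore
\[
  L(z,p)\;=\;\bigl|\{a\in\pi_p(K)\mid\tau(a)=z\}\bigr|
  \;+\;\ind(z=\gamma_p)\cdot\bigl(T-|\pi_p(K)|\bigr),
\]
and likewise for~$q$. For every $z$ other than $\gamma_p=\gamma_q$,
Lemma~\ref{lem:truncation} gives $L(z,p)=L(z,q)$. Since
$\sum_z L(z,p)=T=\sum_z L(z,q)$, the equality holds for $z=\gamma_p$ too.
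\end{proof}

\begin{example}
Take a binary relation $R$ with $R^1\sim R^2$ and no nontrivial FD, and let
$I_0=\{R(a,b),R(a,c)\}$. The chase adds an infinite path into~$a$, infinite
paths out of $b$ and of~$c$, and a two-way infinite path through the seed. All
nulls far from $I_0$ have the same type~$\gamma$. So in~$Q$, two paths
enter~$\gamma$ and only one leaves it. The padding makes up for this by giving
the loop $R(\gamma,\gamma)$ one more unit of weight at $R^1$ than at~$R^2$.
\end{example}

\section{Covering the Template}
\label{sec:cover}

Folding creates cycles, which may make new queries true. We now remove the short
ones. As the template need not satisfy the FDs, the usual product with a group
works without modification.

\begin{proposition}[Covering]
\label{prp:cover}
There is a $k$-sound template whose base contains~$I_0$.
\end{proposition}

We use the classical fact that free groups are residually finite, in the
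following form. A word over a set $\Lambda$ and its formal inverses is
\emph{reduced} if no letter is next to its own inverse.

\begin{lemma}[Large girth]
\label{lem:girth}
The letters of any finite set $\Lambda$ can be interpreted in a finite group $G$
so that no nonempty reduced word of length at most $2k$ evaluates to~$1$.
\end{lemma}

\begin{proof}
Let $W$ be the set of reduced words of length at most~$2k$. Right multiplication
by $\lambda\in\Lambda$ in the free group is a partial injection from $W$ to~$W$.
Interpret $\lambda$ as any permutation of~$W$ that extends it, with permutations
acting on the right. Each $\omega\in W$ then evaluates to a permutation that
sends the empty word to~$\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:cover}]
Let $Q=\tau(C)$ be the template of Proposition~\ref{prp:fold}. Apply
Lemma~\ref{lem:girth} with one letter $\lambda_{f,p}$ for each
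$f\in Q\setminus I_0$ and each position $p$ of~$f$, and set $\lambda_{f,p}=1$
for $f\in I_0$. For $f\in Q$ and $g\in G$, define a fact $f^g$ of the same
relation as~$f$ by
\[
  f^g[p]=\bigl(f[p],\ g\,\lambda_{f,p}\bigr).
\]
Let $Q'$ consist of all these facts, and $I'$ of those with $f\in I_0$. Then
$I'$ is a disjoint union of copies of~$I_0$, and we identify $a\in\dom(I_0)$
with $(a,1)$. Put $w(f^g,p)=w(f,p)$.

If $f[p]=z$, then for each $g'\in G$ exactly one $g$ has $f^g[p]=(z,g')$. So
$\pi_p(Q')=\pi_p(Q)\times G$, and $(z,g')$ has the same loads in~$Q'$ as $z$ has
in~$Q$. Thus $Q'$ is a template with base~$I'$. By (C4), it is $k$-sound if
every set $A\subseteq Q'$ of at most $k$ facts has a homomorphism to~$C$ that
fixes the elements of~$I_0$. Fix such a set~$A$.

\medskip
\emph{The incidence graph of $A\setminus I'$ is a forest.}
Mark the edge between $f^g$ and $f^g[p]$ with the letter $\lambda_{f,p}$. Edges
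that meet at a fact have distinct letters. So do edges that meet at an element,
by the uniqueness of $g$ noted above. Associate $g$ with the vertex $f^g$, and
$g'$ with the vertex $(z,g')$. Crossing an edge then multiplies the associated
group element on the right by the letter of the edge or by its inverse. A cycle,
including one made of two parallel edges, would have at most $2k$ edges. It
would spell a nonempty reduced word that evaluates to~$1$, which is impossible.

\medskip
\emph{The forest maps to the chase.}
For each element $x=(z,g)$ of~$A$, choose $c_x\in\dom(C)$ of type~$z$. Root each
tree of the forest at an element. We define $h$ from the roots down, so that
$h(x)\equiv_{k-j}c_x$ when $x$ has depth~$2j$. At a root, let $h(x)=c_x$. Now
let $f^g$ be a child of an element $x=f^g[p]$ of depth $2j$. We have $j<k$, as
there are at most $k$ facts. Choose $F\in C$ with $\tau(F)=f$. Then
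$F[p]\equiv_{k-j}h(x)$, so (T3) gives $F'\in C$ with $F'[p]=h(x)$ and
$F'[r]\equiv_{k-j-1}F[r]$ for all~$r$. The elements $y=f^g[r]$ with $r\neq p$
are distinct and have no image yet, so we may set $h(y)=F'[r]$. This maps $f^g$
to~$F'$, and it keeps the invariant because $F[r]\equiv_k c_y$.

Finally, let $h(x)=c_x$ for the elements of $A$ outside the forest. By (T2), $h$
sends $(a,g)$ to~$a$ whenever $a\in\dom(I_0)$. So it fixes the elements of~$I_0$
and maps $A\cap I'$ into~$I_0$, and it is the required homomorphism.
\end{proof}

\section{Inflating the Template}
\label{sec:inflate}

It remains to enforce the FDs. Queries and the chase play no part in this
section.

\begin{proposition}[Inflation]
\label{prp:inflate}
For every template $Q$ with base $I$, there are a finite model $M\supseteq I$
of\/~$\Sigma$ and a homomorphism from $M$ to~$Q$ that fixes $\dom(I)$.
\end{proposition}

\subsection{Column Sizes}

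Each position gets a scale, and the scale grows sharply along every UID that
cannot be reversed. The scales come from the next lemma, which is the only place
where we need $\Sigma$ to be closed under \emph{finite} implication and not just
under implication.

\begin{lemma}[Exponents]
\label{lem:exponents}
There is a function $d$ from positions to positive integers such that:
\begin{enumerate}
\item[(a)] $d(p)=d(q)$ if $p\sim q$ or $p\leftrightarrow q$;
\item[(b)] $d(p)>d(q)$ if $p\subseteq q$ but not $q\subseteq p$;
\item[(c)] $d(q)$ exceeds the sum of the $d(p)$ over all $p$ with $p\to q$ but
  not $q\to p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p\preceq q$ if $|\pi_p(J)|\leq|\pi_q(J)|$ for every finite model $J$
of~$\Sigma$. This is a preorder. A UID $p\subseteq q$ gives an inclusion of
columns, so $p\preceq q$. An FD $p\to q$ gives a surjection from $\pi_p(J)$ to
$\pi_q(J)$, so $q\preceq p$. In both cases, if the opposite inequality also
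holds, then the inclusion or surjection is a bijection in every finite model.
The reverse dependency then belongs to~$\Sigma$, which is finitely closed.

Let $m$ be the number of positions, and set $d(p)=m^{|\{q\,\mid\,p\preceq q\}|}$.
If $p\preceq q$ then $d(p)\geq d(q)$, which gives (a). If moreover
$q\not\preceq p$, then $m\geq2$ and $d(p)\geq m\cdot d(q)$, which gives (b). For
the same reason, the sum in (c) has at most $m-1$ terms, each at most $d(q)/m$.
\end{proof}

Fix the template $Q$. Let $n\geq1$ be a common multiple of all its weights that
is at least as large as all its loads. Let $E$ be the sum of all the $d(p)$, and
define the \emph{scale} of~$p$ as
\[
  N_p=n^{E-d(p)} .
\]
The FDs can be satisfied with columns whose sizes are prescribed multiples of
these scales:

\begin{lemma}[Blocks]
\label{lem:blocks}
Let $R$ be a relation. For each position $p$ of $R$, let $t_p$ be a positive
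divisor of~$n$, with $t_p=t_q$ whenever $p\leftrightarrow q$. Then there is a
finite set $B$ of $R$-facts that satisfies the FDs of\/~$\Sigma$ and has
$|\pi_p(B)|=t_pN_p$ for every position $p$ of~$R$.
\end{lemma}

We first use this lemma, and then prove it in Section~\ref{sec:blocks}.

\subsection{Assembling the Model}

\begin{proof}[Proof of Proposition~\ref{prp:inflate}]
We build $M$ as a union of pieces, so that for every position~$p$,
\begin{equation}
\label{eq:columns}
  \pi_p(M)=\bigl\{(z,i)\ \big|\ z\in\dom(Q),\ 0\leq i<L(z,p)\,N_p\bigr\}.
\end{equation}
For each $z$ and $p$, cut the set $\{z\}\times[L(z,p)N_p]$ into disjoint
intervals, following the definition of the load. If $z\in\pi_p(I)$, the first
interval is $\{z\}\times[N_p]$. Then, for each $f\in Q\setminus I$ with
$f[p]=z$, there is an interval $X_{f,p}$ of length $w(f,p)N_p$.

\medskip
\emph{The piece for a fact $f\in Q\setminus I$.}
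By (W2), Lemma~\ref{lem:blocks} applies with $t_p=w(f,p)$. Rename the columns of
the resulting block so that its column at each $p$ is exactly $X_{f,p}$.

\medskip
\emph{The piece for the base.}
For each relation $R$, apply Lemma~\ref{lem:blocks} with all $t_p=1$. Rename the
columns of the resulting block $B_R$ so that its column at each $p$ is $[N_p]$
and it contains $R(0,\dots,0)$. The piece consists of the facts
\[
  R\bigl((z_1,i_1),\dots,(z_\ell,i_\ell)\bigr)
  \quad\text{with } R(z_1,\dots,z_\ell)\in I
  \text{ and } R(i_1,\dots,i_\ell)\in B_R .
\]
It satisfies the FDs because both factors do, and its column at~$p$ is
$\pi_p(I)\times[N_p]$. It contains $I$ once we identify each $z\in\dom(I)$ with
$(z,0)$.

\medskip
The union $M$ of the pieces is finite and satisfies \eqref{eq:columns}. The map
$(z,i)\mapsto z$ sends the piece for~$f$ to~$f$ and the piece for the base
to~$I$, so it is a homomorphism to~$Q$ that fixes $\dom(I)$. Facts from
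different pieces agree at no position, and each piece satisfies the FDs, so $M$
satisfies the FDs.

Now consider a UID $p\subseteq q$. By \eqref{eq:columns}, it suffices to show
that $L(z,p)N_p\leq L(z,q)N_q$ whenever $L(z,p)>0$. If $p\sim q$, the two sides
are equal by (W3) and Lemma~\ref{lem:exponents}(a). Otherwise
$N_q\geq nN_p$ by Lemma~\ref{lem:exponents}(b). Moreover $L(z,q)\geq1$, because
$z\in\pi_p(Q)\subseteq\pi_q(Q)$ by (W1). Hence
\[
  L(z,p)\,N_p\;\leq\;n\,N_p\;\leq\;N_q\;\leq\;L(z,q)\,N_q . \qedhere
\]
\end{proof}

\subsection{Constructing Blocks}
\label{sec:blocks}

The facts of a block come from the points of a box, and each column forgets some
of the coordinates.

\begin{example}
Let $R$ be ternary, with the FD $\{R^2,R^3\}\to R^1$. Consider the facts
$R\bigl((y,z),(x,z),(x,y)\bigr)$ for $(x,y,z)\in[s_1]\times[s_2]\times[s_3]$.
Any two columns determine the third, so the FD holds. The columns have sizes
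$s_2s_3$, $s_1s_3$, and $s_1s_2$, so we can adjust their ratios by choosing the
sides of the box.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $U$ contain one position from each $\leftrightarrow$-class of~$R$, so that
$\to$ is a partial order on~$U$. We first choose positive integers $s_u$, for
$u\in U$, such that
\begin{equation}
\label{eq:sides}
  \prod_{u\in U,\ u\to v}s_u\;=\;n^{d(v)}/t_v
\end{equation}
for all $v\in U$. Suppose that $s_u$ has been chosen for all $u\in U$ with
$u\to v$ and $u\neq v$. Each of these $s_u$ divides $n^{d(u)}$, by
\eqref{eq:sides} for~$u$. By Lemma~\ref{lem:exponents}(c), their product divides
$n^{d(v)-1}$, which divides $n^{d(v)}/t_v$. So \eqref{eq:sides} defines an
integer~$s_v$. Both sides of \eqref{eq:sides} depend only on the
$\leftrightarrow$-class of~$v$, so the equation holds for every position $v$
of~$R$.

The product of all the $s_u$ divides $n^E$. Let $s_*$ be the quotient, so that
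the box $[s_*]\times\prod_{u\in U}[s_u]$ has $n^E$ points. For each point~$x$,
put in~$B$ the fact whose entry at~$p$ is $x$ with the coordinates $u\in U$ such
that $u\to p$ erased. The coordinate $*$ is never erased. By \eqref{eq:sides},
\[
  |\pi_p(B)|\;=\;\frac{n^E}{n^{d(p)}/t_p}\;=\;t_pN_p .
\]

Let $P\to r$ be an FD of $\Sigma$ on~$R$, and suppose that the facts of two
points agree on~$P$. Any coordinate $u$ at which the points differ must be
erased at every position of~$P$. As $P$ is nonempty, $u\neq *$, and $u\to p$ for
all $p\in P$. Since $\Sigma$ is closed under implication, $u\to r$, so $u$ is
also erased at~$r$. The two facts therefore agree at~$r$.
\end{proof}

This completes the proof of Proposition~\ref{prp:inflate}, and with it the
proofs of Theorems~\ref{thm:universal} and~\ref{thm:main}.

\section{Conclusion}

We have proved the theorem of Amarilli and Benedikt by folding the chase,
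covering the result, and inflating it. The queries are handled on a template
that remembers the FDs only through its weights, and FDs of all arities are then
restored by a single product construction. As in the original proof, one model
serves all queries of a given size, so the theorem also holds for unions of CQs.

The inflation step renames each column independently of the others, and this
relies on the inclusion dependencies being unary. We do not know whether
templates can be adapted to the richer constraint languages that \cite{AB20}
proposes to study in higher arity.

\end{document}
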